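\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\E}{\mathbb E}

\title[The linear programming optimum in polar spaces]{The Linear Programming Optimum for Codes in Polar Spaces Is Given by a Single Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delsarte linear program, polar spaces, symmetric polynomials}

\begin{document}
\begin{abstract}
Schmidt and Wei\ss{} computed the optimum of Delsarte's linear program
in most of the classical association schemes other than the Hamming and
Johnson schemes. They left open the elliptic polar spaces, the Hermitian
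polar spaces of odd vector dimension, even distances in the symplectic
and parabolic spaces, and odd distances in the hyperbolic spaces. In the
last case they conjectured the value for odd rank. We determine the
optimum in every finite classical polar space, for all ranks, fields,
and distances, and in particular prove the conjecture. Up to an explicit
product, the optimum is one coefficient of a rational function whose
poles are chosen greedily. The main step is to show that a formal inner
distribution is nonnegative. An exchange identity reduces this to
alternating sums of elementary symmetric polynomials, and the hyperbolic
spaces need an additional symmetry argument. We also obtain the Lov\'asz
numbers of the associated graphs and bounds for intersecting sets of
generators.
\end{abstract}
\maketitle

\section{Introduction}

Delsarte's linear program \cite{Del73} is the standard source of upper
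bounds for codes in association schemes. Schmidt and Wei\ss{}
\cite{SW25} found its exact optimum in the Grassmann scheme, in the
schemes of bilinear, alternating, and Hermitian forms, and in some of
the schemes of polar spaces. They conjectured its value in one further
family. We prove that conjecture and settle all the remaining polar
spaces. Together with their results, this gives the optimum in every
scheme on their list of classical schemes except the Hamming and
Johnson schemes.

\subsection{Codes in Polar Spaces}

A finite classical polar space of rank $n$ consists of the totally
isotropic subspaces of a nondegenerate form on a vector space over
$\mathbb F_p$, the largest of which have dimension $n$. These are the
\emph{generators}, and $X$ denotes the set of all generators. Every
totally isotropic $(n-1)$-space lies in $c+1$ generators. The field
size $p$ and the number $c$ are as follows, where $q$ is a prime power.
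\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\text{type}&D_n&{}^2\!A_{2n-1}&B_n,\ C_n&{}^2\!A_{2n}&{}^2\!D_{n+1}\\ \hline
p&q&q^2&q&q^2&q\\
c&1&q&q&q^3&q^2
\end{array}
\end{equation}
The spaces $D_n$, $B_n$, $C_n$, and ${}^2\!D_{n+1}$ are the hyperbolic,
parabolic, symplectic, and elliptic ones, and the other two are
Hermitian. We have $|X|=N_n$, where
\[
 N_i:=\prod_{s=0}^{i-1}(1+cp^s).
\]
The distance between generators $U$ and $V$ is $n-\dim(U\cap V)$. A
\emph{$d$-code} is a set of generators with pairwise distances at least
$d$.

\subsection{The Linear Program and the Conjecture}

The distance relations form an association scheme on $X$. Write
$P_i(k)$ for its eigenvalues and $Q_k(i)$ for its dual eigenvalues. For
$1\leqslant d\leqslant n$, let $\LP(d)$ be the maximum of
$A_0+\dots+A_n$ subject to
\begin{equation}\label{eq:LP}
\begin{gathered}
 A_0=1,\qquad A_1=\dots=A_{d-1}=0,\qquad A_d,\dots,A_n\geqslant0,\\
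 \sum_{i=0}^nQ_k(i)A_i\geqslant0\qquad(0\leqslant k\leqslant n).
\end{gathered}
\end{equation}
Every $d$-code has at most $\LP(d)$ elements \cite{Del73}.

The value of $\LP(d)$ is given in \cite[Section~3]{SW25} for
${}^2\!A_{2n-1}$, for $B_n$ and $C_n$ with $d$ odd, and for $D_n$ with
$d$ even. It is conjectured there that, for $D_n$ with $n$ and $d$ both
odd, the optimum equals the bound of \cite[Corollary~3.4(d)]{SW23}.
That bound is twice the one for distance $d+1$, so the conjecture reads
\begin{equation}\label{eq:conj}
 \LP(d)=|X|\prod_{i=1}^{(d-1)/2}\frac{q^{2i-1}-1}{q^{n+2i-1}-1}.
\end{equation}
No value is proposed for the other cases.

\subsection{Main Result}

Suppose that $d$ is odd. Among the numbers $1,p,p^2,\ldots$ and
$-c,-cp,-cp^2,\ldots$, let $S$ consist of the $n-d+2$ of smallest
absolute value, with ties broken as in Section~\ref{sec:setup}. Let $b$
of them be negative. Theorem~\ref{thm:main} states that
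\[
 \LP(d)=\frac{|X|\,h_{d-1}(S)}
 {\gb{n-b}{d-1}_p\prod_{s=b}^{b+d-2}(1+cp^s)},
\]
where $h_{d-1}(S)$ is the coefficient of $t^{d-1}$ in
$\prod_{y\in S}(1-yt)^{-1}$. For even $d$, the optimum is the same
expression evaluated at $(n-1,cp,d-1)$ in place of $(n,c,d)$.
Appendix~\ref{app:closed} turns this into closed forms, one of which
is~\eqref{eq:conj}.

The upper bound comes from a polynomial that vanishes on a run of
consecutive eigenvalues (Section~\ref{sec:formal}). A code attaining it
would have explicitly determined inner and dual distributions. These
\emph{formal distributions} make sense whether or not such a code
exists, and the task is to prove them nonnegative.

For the inner distribution we use the method by which Fan \cite{Fan26}
proved the nonnegativity of the formal support counts of maximum
sum-rank distance codes. He writes the counts as coefficients of a
generating function, moves to a greedy configuration by an exchange
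identity, and estimates the resulting alternating sums of elementary
symmetric polynomials. In our setting the objects to be exchanged are
divided differences $\Delta(M)$ of the generating function of the
eigenvalues, indexed by sets $M$ of eigenspaces. They satisfy
\[
 \Delta(M\setminus\{l\})-\Delta(M\setminus\{k\})
 =(\theta_k-\theta_l)\,\Delta(M),
\]
where $\theta_k=P_1(k)$. For $c\geqslant2$ this leads to the
nonnegativity of all coefficients of $\Delta(M)$ whenever $0\in M$
(Section~\ref{sec:inner}). The formal dual distribution reduces to two
inequalities, which dictate the choice of $S$ (Section~\ref{sec:dual}).
The case $c=1$ is handled in Section~\ref{sec:hyperbolic}, and
Section~\ref{sec:theta} gives consequences for intersecting sets.

\subsection{Related Work}

Upper bounds for codes in all polar spaces were obtained in \cite{SW23}
and used there to rule out most Steiner systems. Intersecting sets of
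generators were studied by Ihringer and Metsch \cite{IM18} and in
\cite{SW25}. The connection between linear programming bounds and
quadrature formulas goes back to Levenshtein \cite{Lev95}. Polynomials
whose zeros come in adjacent pairs are classical in the moment problem
\cite{KS66}, and Boyvalenkov, Danev, and Stoyanova \cite{BDS18} used
them in the Hamming scheme. Our proof does not rely on the optima found
in \cite{SW25}, and it covers those polar spaces as well.

\section{The Greedy Set and the Main Theorem}
\label{sec:setup}

Fix a polar space of rank $n$ and an integer $1\leqslant d\leqslant n$.
Put $[k]:=(p^k-1)/(p-1)$ and $[k]!:=[1]\cdots[k]$. Gaussian binomial
coefficients without a subscript have base $p$. For a finite multiset
$Y$ of real numbers, $e_j(Y)$ and $h_j(Y)$ are the elementary and
complete symmetric polynomials, so that
$\sum_jh_j(Y)t^j=\prod_{y\in Y}(1-yt)^{-1}$. Write
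\[
 d=2r+1+\eta,\qquad\eta\in\{0,1\}.
\]

List the numbers $p^s$ with $s\geqslant0$ and $-cp^s$ with
$s\geqslant\eta$ by increasing absolute value. In a tie, put the
positive number first if $cp^\eta=1$, and the negative number first
otherwise. The first $n-d+2$ numbers form the set
\[
 S=\{1,p,\ldots,p^{a-1}\}\cup\{-cp^\eta,\ldots,-cp^{b-1}\},
\]
where $a\geqslant1$, $b\geqslant\eta$, and $a+b=n-2r+1$. By construction,
\begin{align}
 p^{a-1}&\leqslant cp^b,&&\text{strictly if }cp^\eta>1,\label{eq:G1}\\
 cp^{b-1}&\leqslant p^a\quad\text{if }b>\eta,&&\text{strictly if }cp^\eta=1.\label{eq:G2}
\end{align}
Define
\begin{equation}\label{eq:Phi}
 \Phi(n,c,d):=\frac{N_n\,h_{2r}(S)}
 {(1+c)^\eta\gb{n-b}{2r}\prod_{s=b}^{b+2r-1}(1+cp^s)}.
\end{equation}

\begin{theorem}\label{thm:main}
In every finite classical polar space of rank $n$, and for all
$1\leqslant d\leqslant n$,
\[
 \LP(d)=\Phi(n,c,d).
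\]
The optimum is unchanged if the constraints $A_d,\ldots,A_n\geqslant0$
are removed from~\eqref{eq:LP}.
\end{theorem}

For even $d$, replacing $(n,c,d)$ by $(n-1,cp,d-1)$ preserves $S$,
lowers $b$ by one, and divides $N_n$ by $1+c$. Hence
\begin{equation}\label{eq:parity}
 \Phi(n,c,d)=\Phi(n-1,cp,d-1)\qquad(d\text{ even}).
\end{equation}

For example, take the elliptic space with $q=2$, $n=4$, and $d=3$. Then
$S=\{1,2,-4\}$ and $h_2(S)=11$, so $\LP(3)=1815/7$. The optimum is
attained at $A_3=720/7$ and $A_4=1088/7$.

\section{A Generating Function and the Formal Distributions}
\label{sec:formal}

This section proves the upper bound and constructs the candidate for an
optimal solution.

\subsection{Eigenvalues as Coefficients}

The eigenvalues of the scheme are
\[
 P_i(k)=\sum_u(-1)^uc^{\,i-u}p^{\binom u2+\binom{i-u}2}\gb ku\gb{n-k}{i-u};
\]
see \cite{Sta80} and \cite[Theorem~4.3.6]{Van11}. Put
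\[
 T_{i,j}(z):=\prod_{s=0}^{i-1}(z-p^s)\prod_{s=0}^{j-1}(z+cp^s),
 \qquad W_k:=T_{k,n-k}.
\]
By the $q$-binomial theorem, $W_k(z)=\sum_iP_i(k)z^{n-i}$. In particular
$\theta_k:=P_1(k)=c[n-k]-[k]$, and
\begin{equation}\label{eq:gap}
 \theta_k-\theta_l=[l-k]\,(p^k+cp^{n-l})>0\qquad(k<l).
\end{equation}

We use two standard properties of distance-regular graphs
\cite[Section~4.1]{BCN89}. First, $P_i(k)=R_i(\theta_k)$ for a
polynomial $R_i$ of degree $i$, with $R_0=1$ and $R_1(x)=x$. Second, if
$\pi_k>0$ is the multiplicity of $\theta_k$ divided by $|X|$, then the
$R_i$ are orthogonal with respect to the mean
$\E f:=\sum_k\pi_kf(\theta_k)$. Thus $\E[R_if]=0$ when $\deg f<i$, and
\begin{equation}\label{eq:zn}
 \sum_k\pi_kW_k=z^n.
\end{equation}
The vector $(\pi_kP_n(k))_k$ annihilates all polynomials of degree less
than $n$, which determines it up to a scalar. Hence, for some $C>0$,
\begin{equation}\label{eq:pi}
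 \pi_k=\frac{C}{|P_n(k)|\prod_{l\ne k}|\theta_k-\theta_l|}.
\end{equation}

The substitution $\beta_k=|X|^{-1}\sum_iQ_k(i)A_i$ has inverse
$A_i=\sum_k\beta_kP_i(k)$. Therefore $\LP(d)/|X|$ is the maximum of
$\beta_0$ over all $\beta_0,\ldots,\beta_n\geqslant0$ such that
\begin{equation}\label{eq:LPz}
 \sum_k\beta_kW_k=z^n+\sum_{i\geqslant d}A_iz^{n-i}
 \quad\text{with all }A_i\geqslant0.
\end{equation}
By~\eqref{eq:zn}, the conditions on the $d$ highest coefficients say
that $\sum_k\beta_kf(\theta_k)=\E f$ whenever $\deg f<d$.

\subsection{Divided Differences}

For a nonempty set $M\subseteq\{0,\ldots,n\}$, put
\[
 \Delta(M):=\sum_{k\in M}\frac{W_k}{\prod_{l\in M\setminus\{k\}}(\theta_k-\theta_l)}.
\]
The coefficient of $z^{n-i}$ in $\Delta(M)$ is the divided difference
of $R_i$ at the points $\theta_k$, $k\in M$. So $\Delta(M)$ has degree
at most $n+1-|M|$. For distinct $k,l\in M$, the recurrence for divided
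differences is the \emph{exchange identity}
\begin{equation}\label{eq:exchange}
 \Delta(M\setminus\{l\})-\Delta(M\setminus\{k\})=(\theta_k-\theta_l)\,\Delta(M).
\end{equation}

\begin{lemma}\label{lem:interval}
If $i,j\geqslant0$ and $i+j\leqslant n$, then
$\Delta(\{i,\ldots,n-j\})=T_{i,j}/[n-i-j]!$. In particular, $R_s$ has
leading coefficient $1/[s]!$.
\end{lemma}

\begin{proof}
The formula is trivial for $i+j=n$. It follows in general by induction
on $n-i-j$ from~\eqref{eq:exchange}, because
\[
 T_{i,j+1}-T_{i+1,j}=(p^i+cp^j)T_{i,j},\qquad
 \theta_i-\theta_{n-j}=[n-i-j](p^i+cp^j).
\]
Comparing leading coefficients gives the last assertion.
\end{proof}

For a set $J$ of indices, put $f_J(x):=\prod_{k\in J}(x-\theta_k)$.

\begin{lemma}\label{lem:mean}
Let $J=\{i,\ldots,n-j\}$, where $i\geqslant1$, $j\geqslant0$, and
$D:=n+1-i-j\geqslant0$. Let $u,v\in\{0,1\}$ satisfy $v\leqslant j$ and
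$u+v<i+j$, and put $w(x):=(\theta_0-x)^u(x-\theta_n)^v$. Let $Y$ be the
set of zeros of $T_{i,j}(z)/\bigl((z-1)^u(z+c)^v\bigr)$. Then $\E w>0$
and
\[
 \E[wf_J]=[D]!\,h_D(Y)\,\E w.
\]
\end{lemma}

\begin{proof}
Since $u+v\leqslant n$, the values $w(\theta_k)\geqslant0$ are not all
zero. Let $\Lambda$ be the linear functional that takes the divided
difference of a polynomial in $z$ at the $i+j$ zeros of $T_{i,j}$. It
sends $z^{n-s}$ to the complete symmetric polynomial of degree $D-s$ in
these zeros, and to $0$ if $s>D$. Hence $\Lambda(W_k)$ is a polynomial
in $\theta_k$ of degree $D$ with leading coefficient $1/[D]!$. It
vanishes for $k\in J$, since $T_{i,j}$ then divides $W_k$. Thus
$\Lambda(W_k)=f_J(\theta_k)/[D]!$.

By orthogonality, the polynomial $\sum_k\pi_kw(\theta_k)W_k$ is
divisible by $z^{n-u-v}$. Each of its nonzero summands is divisible by
$(z-1)^u(z+c)^v$. So it equals $(\E w)\,z^{n-u-v}(z-1)^u(z+c)^v$. Applying
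$\Lambda$ to this gives $\E w$ times the divided difference of
$z^{n-u-v}$ at $Y$, which is $h_D(Y)\,\E w$.
\end{proof}

\subsection{The Upper Bound and the Candidate}

Let $I:=\{a,\ldots,n-b\}$, a set of $2r$ consecutive indices. Put
$K:=\{0\}\cup I$ if $\eta=0$, and $K:=\{0\}\cup I\cup\{n\}$ if
$\eta=1$. Then $|K|=d$. We call the indices outside $K$ \emph{holes}.

\begin{proposition}\label{prop:upper}
Let $f(x):=(x-\theta_n)^\eta f_I(x)$. Then
$\E f/f(\theta_0)=\Phi(n,c,d)/|X|$. Every nonnegative vector $\beta$
satisfying~\eqref{eq:LPz}, even without the conditions $A_i\geqslant0$,
has $\beta_0\leqslant\E f/f(\theta_0)$.
\end{proposition}

\begin{proof}
We have $\E[x-\theta_n]=[n]$ and $\theta_0-\theta_n=(1+c)[n]$.
Lemma~\ref{lem:mean} gives $\E f=[n]^\eta[2r]!\,h_{2r}(S)$, and
\eqref{eq:gap} gives
\[
 f_I(\theta_0)=\prod_{k=a}^{n-b}[k](1+cp^{n-k})
 =[2r]!\gb{n-b}{2r}\prod_{s=b}^{b+2r-1}(1+cp^s).
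\]
This proves the first assertion. As $I$ is a run of even length,
$f(\theta_k)\geqslant0$ for all $k$. Since $\deg f=d-1$, we obtain
$\beta_0f(\theta_0)\leqslant\sum_k\beta_kf(\theta_k)=\E f$.
\end{proof}

Let $L_k$, for $k\in K$, be the Lagrange basis polynomials for the
points $\theta_l$, $l\in K$. The \emph{formal dual distribution} is
\[
 \beta^*_k:=\E L_k\quad(k\in K),\qquad\beta^*_k:=0\quad(k\notin K).
\]
The coefficients of $W^*:=\sum_k\beta^*_kW_k$ form the \emph{formal
inner distribution}. Since $L_0=f/f(\theta_0)$, we have
$|X|\beta^*_0=\Phi(n,c,d)$.

\begin{lemma}\label{lem:mixture}
For each hole $l$, the number $\omega_l:=-\pi_lf_K(\theta_l)$ is
positive, and
\begin{equation}\label{eq:mixture}
 W^*=z^n+\sum_{l\notin K}\omega_l\,\Delta(K\cup\{l\}).
\end{equation}
In particular, $W^*-z^n$ has degree at most $n-d$.
\end{lemma}

\begin{proof}
We have $f_K(\theta_l)=(\theta_l-\theta_0)f(\theta_l)<0$. The remainder
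formula for interpolation gives
\[
 W_l-\sum_{k\in K}L_k(\theta_l)W_k=f_K(\theta_l)\,\Delta(K\cup\{l\})
 \qquad(l\notin K),
\]
and the left side vanishes for $l\in K$. Multiply by $\pi_l$, sum over
$l$, and use~\eqref{eq:zn}.
\end{proof}

Theorem~\ref{thm:main} therefore holds whenever both formal
distributions are nonnegative.

\section{Reduction to Alternating Sums of Elementary Symmetric Polynomials}
\label{sec:inner}

We write $F\succeq0$ if all coefficients of the polynomial $F$ are
nonnegative. For $0\leqslant t\leqslant n$, let
$M_t:=\{0\}\cup\{t+1,\ldots,n\}$. Among the sets of its size that
contain $0$, this set has the largest indices. The following lemma is
the analogue of the greedy reduction in \cite[Section~3]{Fan26}.

\begin{lemma}\label{lem:greedy}
If $\Delta(M_t)\succeq0$ for all $t$, then $\Delta(M)\succeq0$ for every
set $M$ containing $0$.
\end{lemma}

\begin{proof}
We use downward induction on $|M|$, starting from $M_0$. Let
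$|M|=|M_t|$ and $M\ne M_t$. There are indices $0<k<l$ with $k\in M$ and
$l\notin M$. Let $M'$ be obtained from $M$ by replacing $k$ with $l$.
By~\eqref{eq:exchange} and the induction hypothesis,
\[
 \Delta(M)-\Delta(M')=(\theta_k-\theta_l)\,\Delta(M\cup\{l\})\succeq0.
\]
Each replacement increases the sum of the indices, so finitely many of
them lead to $M_t$. Hence $\Delta(M)-\Delta(M_t)\succeq0$.
\end{proof}

\begin{proposition}\label{prop:inner}
If $c\geqslant2$, then $\Delta(M)\succeq0$ for every set $M$ containing
$0$. Consequently $W^*\succeq0$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:mixture} and~\ref{lem:greedy}, it suffices to treat
$M=M_t$. The polynomial $\Delta(M_t)$ has degree at most $t$, and
$T_{t+1,0}$ divides $W_k$ for every $k>t$. So $\Delta(M_t)$ is the
remainder of $W_0$ modulo $T_{t+1,0}$, divided by the positive number
$\prod_{k>t}(\theta_0-\theta_k)$.

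Newton's formula at the points $\theta_n,\theta_{n-1},\ldots,\theta_0$,
together with Lemma~\ref{lem:interval} and~\eqref{eq:gap}, gives
\[
 W_0=\sum_{j=0}^n\gb nj N_{n-j}\,T_{j,0}.
\]
The remainder consists of the terms with $j\leqslant t$. The coefficient
of $z^{j-u}$ in $T_{j,0}$ is $(-1)^up^{\binom u2}\gb ju$. Hence, for
$n-t\leqslant i\leqslant n$, the coefficient of $z^{n-i}$ in the
remainder is
\begin{equation}\label{eq:alternating}
 \gb ni\sum_{u=0}^{t-n+i}(-1)^u\,e_u(1,p,\ldots,p^{i-1})\,N_{i-u},
\end{equation}
where $e_u(1,p,\ldots,p^{i-1})=p^{\binom u2}\gb iu$. For $u<i$, the
absolute values of the terms with indices $u+1$ and $u$ have ratio
\[
 \frac{p^u(p^{i-u}-1)}{(p^{u+1}-1)(1+cp^{i-u-1})}
 <\frac{p^{u+1}}{c\,(p^{u+1}-1)}\leqslant\frac2c\leqslant1.
\]
The terms thus decrease in absolute value, and~\eqref{eq:alternating}
is nonnegative.
\end{proof}

\section{The Formal Dual Distribution}
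\label{sec:dual}

This section applies to all the types in~\eqref{eq:table}. The
polynomial $L_0$ is nonnegative at every eigenvalue, so
$\beta^*_0\geqslant0$. If $\eta=1$, the same holds for $L_n$, which is a
positive multiple of $(\theta_0-x)f_I(x)$. We may therefore assume that
$r\geqslant1$ and consider $k\in I$.

\subsection{Interior Indices}

\begin{lemma}\label{lem:interior}
If $a<k<n-b$, then $\beta^*_k>0$.
\end{lemma}

\begin{proof}
We have
\[
 \beta^*_k=\pi_k+\sum_{l\notin K}\pi_lL_k(\theta_l),\qquad
 L_k(\theta_l)=\frac{f_K(\theta_l)}{(\theta_l-\theta_k)f_K'(\theta_k)}.
\]
Put $k=a+i$. Then $L_k(\theta_l)$ has the sign of
$(-1)^i(\theta_l-\theta_k)$. By~\eqref{eq:pi},
\begin{equation}\label{eq:rho}
 \rho_l:=\frac{\pi_l|L_k(\theta_l)|}{\pi_k}
 =\frac{|P_n(k)|}{|P_n(l)|}
 \prod_{l'\notin K,\ l'\ne l}
 \frac{|\theta_k-\theta_{l'}|}{|\theta_l-\theta_{l'}|}.
\end{equation}

\textit{Case $i$ odd.} Here $1\leqslant i\leqslant2r-3$, and only the
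holes $l=a-s$ with $s\geqslant1$ contribute negative terms. Since
$n=a+b+2r-1$, inequality~\eqref{eq:G1} gives
$cp^n\geqslant p^{2a+2r-2}$. From $P_n(j)=W_j(0)$ we get
\[
 \frac{|P_n(j+1)|}{|P_n(j)|}=\frac{p^{2j+1}}{cp^n}\leqslant p^{2(j-a)+3-2r}.
\]
Multiplying over $l\leqslant j<k$ yields
\[
 \frac{|P_n(k)|}{|P_n(l)|}\leqslant p^{(s+i)(i-s+2-2r)}\leqslant2^{-(s+1)^2}.
\]
In the product in~\eqref{eq:rho}, the factors with $l'>n-b$ are less
than $1$. For $l'=a-t$ with $t\geqslant1$, we have
$p^{k+l'}/(cp^n)\leqslant p^{-t-1}$, so~\eqref{eq:gap} gives
\[
 |\theta_k-\theta_{l'}|\leqslant\frac{cp^{n-l'}}{p-1}\,(1+p^{-t-1}),
 \qquad
 |\theta_l-\theta_{l'}|\geqslant\frac{cp^{n-l'}}{p-1}\,|1-p^{l'-l}|.
\]
As $|1-p^{l'-l}|\geqslant1$ for $l'>l$, the product is at most
\[
 \prod_{t\geqslant1}\frac{1+2^{-t-1}}{1-2^{-t}}<4\sqrt e<7.
\]
Hence $\sum_{l<a}\rho_l<7\sum_{s\geqslant1}2^{-(s+1)^2}<1$, and
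$\beta^*_k>0$.

\textit{Case $i$ even.} Now $n-b-k$ is odd and lies between $1$ and
$2r-3$, and only the holes $l>n-b$ contribute negative terms. If there
are any, then $b>\eta$, so~\eqref{eq:G2} applies. Replace every index
$j$ by $n-j$, replace $c$ by $1/c$, and interchange $a$ and $b$. This
multiplies all $\theta_j$ by $-1/c$ and all $|P_n(j)|$ by $c^{-n}$, so
it preserves~\eqref{eq:rho}. It turns the inequality in~\eqref{eq:G2}
into the one in~\eqref{eq:G1}. The estimate of the first case used no
other property of $c$, and so it applies.
\end{proof}

\subsection{The Two End Indices}

If $\xi_y$, for $y\in Y$, are independent exponential random variables
with mean $1$, then $j!\,h_j(Y)$ is the expected value of
$(\sum_yy\xi_y)^j$. Consequently $h_j$ is nonnegative for even $j$, as
shown by Hunter \cite{Hun77}, and it is nondecreasing in each variable
for odd $j$. Moreover, for odd $j$ we have $h_j(Y)=0$ if $Y=-Y$.

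Suppose that every negative element $y$ of $Y$ can be matched with its
own positive element of size at least $|y|$. Lowering the matched
positive elements to $|y|$, and the unmatched ones to $0$, shows that
$h_j(Y)\geqslant0$ for odd $j$. With the signs reversed, the same
argument gives $h_j(Y)\leqslant0$.

\begin{lemma}\label{lem:ends}
We have $\beta^*_a\geqslant0$ and $\beta^*_{n-b}\geqslant0$.
\end{lemma}

\begin{proof}
Put $w(x)=(\theta_0-x)(x-\theta_n)^\eta$. For $k\in I$, the polynomial
$L_k$ is $wf_{I\setminus\{k\}}$ divided by its value at $\theta_k$. This
value is positive for $k=a$ and negative for $k=n-b$. By
Lemma~\ref{lem:mean}, we must prove the two inequalities
\[
 h_{2r-1}(S_+)\geqslant0,\qquad h_{2r-1}(S_-)\leqslant0,
\]
where $S_+:=(S\setminus\{1\})\cup\{p^a\}$ and
$S_-:=(S\setminus\{1\})\cup\{-cp^b\}$.

The set $S_+$ has $a$ positive and $b-\eta$ negative elements. If
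$b>\eta$, then~\eqref{eq:G2} gives $cp^{b-1}\leqslant p^a$ and also
$p^{b-\eta-1}<p^a$, that is, $b-\eta\leqslant a$. Matching in order of
decreasing absolute value proves the first inequality.

The set $S_-$ has $a-1$ positive and $b-\eta+1$ negative elements, and
$p^{a-1}\leqslant cp^b$. If $a-1\leqslant b-\eta+1$, matching proves the
second inequality. Otherwise~\eqref{eq:G1} gives
$cp^\eta>p^{a-1-b+\eta}\geqslant p^2$. By~\eqref{eq:table}, this forces
$cp^\eta=qp^2$ and $a-1=b-\eta+2$. Match the $b-\eta$ largest positive
elements with the $b-\eta$ negative elements of largest absolute value.
The elements $p$, $p^2$, and $-qp^2$ remain. By monotonicity,
\[
 h_{2r-1}(S_-)\leqslant h_{2r-1}\bigl(Y\cup\{p^2,p^2,-2p^2\}\bigr)
 =\sum_{j\text{ odd}}h_{2r-1-j}(Y)\,p^{2j}\,h_j(1,1,-2)
\]
for a multiset $Y$ with $Y=-Y$. Partial fractions give
$9h_j(1,1,-2)=3j+5-2^{j+2}\leqslant0$ for odd $j$, so the sum is at most
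$0$.
\end{proof}

\section{The Hyperbolic Case and the Proof of the Main Theorem}
\label{sec:hyperbolic}

Until the final proof we assume that $c=1$. Then
\begin{equation}\label{eq:mirror}
 \theta_{n-k}=-\theta_k,\qquad W_{n-k}(z)=(-1)^nW_k(-z).
\end{equation}
Primes denote the quantities for rank $n-1$ and parameter $p$ in place
of $c$, that is, for $B_{n-1}$. For $k<n$ we have $W_k=(z+1)W'_k$ and
$\theta_k=\theta'_k+1$. Proposition~\ref{prop:inner} therefore gives
\begin{equation}\label{eq:avoid}
 \Delta(M)=(z+1)\Delta'(M)\succeq0\qquad\text{if }0\in M\text{ and }n\notin M.
\end{equation}
Call $M$ \emph{symmetric} if it is invariant under $k\mapsto n-k$.

\begin{lemma}\label{lem:symmetric}
Let $M$ be symmetric with $0\in M$. Then $\Delta(M)\succeq0$, and there
is a polynomial $F\succeq0$ such that
$\Delta(M\setminus\{k\})=F-\theta_k\Delta(M)$ for every $k\in M$.
\end{lemma}

\begin{proof}
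Write $\Delta(M\setminus\{n\})=F+G$, where $G$ collects the monomials
whose degree has the parity of $n+1-|M|$. By~\eqref{eq:avoid},
$F\succeq0$ and $G\succeq0$. By~\eqref{eq:mirror},
$\Delta(M\setminus\{0\})=F-G$. The exchange identity now gives
$G=\theta_0\Delta(M)$, and then
\[
 \Delta(M\setminus\{k\})=F+G-(\theta_k-\theta_n)\Delta(M)
 =F-\theta_k\Delta(M).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
If $c=1$ and $d$ is odd, then $W^*\succeq0$.
\end{proposition}

\begin{proof}
Here $b\geqslant1$, with $a=b$ for odd $n$ and $a=b+1$ for even $n$. In
particular, $n$ is a hole. By~\eqref{eq:avoid}, every term
of~\eqref{eq:mixture} with $l\ne n$ has nonnegative coefficients. If $n$
is odd or $r=0$, then $K\cup\{n\}$ is symmetric, and
Lemma~\ref{lem:symmetric} handles the remaining term.

Let $n$ be even and $r\geqslant1$. Then $b$ is a hole, $\theta_b>0$, and
$M:=K\cup\{b,n\}$ is symmetric. By Lemma~\ref{lem:symmetric}, the terms
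$l=b$ and $l=n$ add up to
\[
 (\omega_b+\omega_n)F+(\omega_b\theta_0-\omega_n\theta_b)\,\Delta(M).
\]
It thus suffices to show that $\omega_b\geqslant\omega_n$. The
eigenvalues at the holes are $\theta_1,\ldots,\theta_b$ and
$-\theta_0,\ldots,-\theta_{b-1}$. Hence~\eqref{eq:pi} gives
\[
 \frac{\omega_b}{\omega_n}=\frac{|P_n(n)|}{|P_n(b)|}
 \prod_{j=1}^{b-1}\frac{\theta_0^2-\theta_j^2}{\theta_j^2-\theta_b^2}.
\]
The first factor is $p^{b(n-b)}$. Each of the others exceeds $1$,
because $0<\theta_b<\theta_j\leqslant\theta_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper}, it is enough to find a nonnegative
solution of~\eqref{eq:LPz} with $|X|\beta_0=\Phi(n,c,d)$. The vector
$\beta^*$ has this value and is nonnegative by Section~\ref{sec:dual}.
It satisfies~\eqref{eq:LPz} by Lemma~\ref{lem:mixture}, together with
Proposition~\ref{prop:inner} if $c\geqslant2$, and with
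Proposition~\ref{prop:hyperbolic} if $c=1$ and $d$ is odd.

Finally, let $c=1$ and let $d$ be even. Take the optimal vector $\beta'$
just found for $B_{n-1}$ and distance $d-1$, with inner distribution
$(A'_i)$. Set $\beta'_n=A'_n=0$ and
$\beta_k=(\beta'_k+\beta'_{n-k})/2$. By~\eqref{eq:mirror},
$\sum_k\beta_kW_k$ is the part of $(z+1)\sum_{k<n}\beta'_kW'_k$ formed
by the monomials $z^{n-i}$ with $i$ even. It equals
\[
 z^n+\sum_{i\geqslant d,\ i\text{ even}}(A'_i+A'_{i-1})z^{n-i},
\]
so $\beta$ satisfies~\eqref{eq:LPz}. Since $|X|=2|X'|$, we get
$|X|\beta_0=\Phi(n-1,p,d-1)$, which is $\Phi(n,1,d)$
by~\eqref{eq:parity}.
\end{proof}

\section{Lov\'asz Numbers and Intersecting Sets}
\label{sec:theta}

Let $\Gamma_d$ be the graph on $X$ in which distinct generators are
adjacent when their distance is less than $d$. A set of generators is
\emph{$t$-intersecting} if any two of its members meet in dimension at
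least $t$. Such sets are the cliques of $\Gamma_{n-t+1}$.

\begin{corollary}\label{cor:theta}
The Lov\'asz numbers of $\Gamma_d$ and of its complement are
$\Phi(n,c,d)$ and $|X|/\Phi(n,c,d)$, respectively. In particular, for
$1\leqslant t\leqslant n$, a $t$-intersecting set has at most
$|X|/\Phi(n,c,n-t+1)$ elements.
\end{corollary}

\begin{proof}
The Lov\'asz number of $\Gamma_d$ is the optimum of~\eqref{eq:LP}
without the constraints $A_i\geqslant0$ \cite{Sch79}, so
Theorem~\ref{thm:main} applies. For a vertex-transitive graph, the
Lov\'asz numbers of the graph and its complement multiply to the number
of vertices, and the latter Lov\'asz number bounds the size of a clique
\cite{Lov79}.
\end{proof}

\begin{corollary}\label{cor:two}
In ${}^2\!A_{2n}$ and ${}^2\!D_{n+1}$ with $n\geqslant3$ odd,
$\LP(n-1)=N_n/N_{n-2}$, and the largest $2$-intersecting sets have
exactly $N_{n-2}$ elements.
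\end{corollary}

\begin{proof}
For $d=n-1$ we have $\eta=1$ and $cp>p^2$. Hence $S=\{1,p,p^2\}$, $b=1$,
and $h_{n-3}(S)=\gb{n-1}{n-3}$, so~\eqref{eq:Phi} equals $N_n/N_{n-2}$.
The bound of Corollary~\ref{cor:theta} is attained by the $N_{n-2}$
generators through a fixed totally isotropic $2$-space.
\end{proof}

A $2$-Steiner system is an $(n-1)$-code of size $N_n/N_{n-2}$. Its
existence in the spaces of Corollary~\ref{cor:two} is left open in
\cite{SW23}, and the corollary shows that the linear program cannot
exclude it. Theorem~\ref{thm:main} makes no claim about the existence of
codes attaining $\LP(d)$.

\appendix
\section{Closed Forms}
\label{app:closed}

Put
\[
 \Pi_r(x):=\prod_{i=1}^r\frac{q^{2i-1}-1}{q^{x+2i}-1}.
\]

\begin{corollary}\label{cor:closed}
Let $d=2r+1\leqslant n$. In $D_n$,
\[
 \frac{\LP(d)}{|X|}=
 \begin{cases}
 \Pi_r(n-1),&n\text{ odd},\\[4pt]
 \dfrac{q^{n/2+r}+1}{q^{n/2-r}+1}\,\Pi_r(n),&n\text{ even}.
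 \end{cases}
\]
In particular, the conjectured formula~\eqref{eq:conj} holds. In
${}^2\!D_{n+1}$, with $b=\lfloor n/2\rfloor-r$,
\[
 \frac{\LP(d)}{|X|}=
 \begin{cases}
 \Bigl(1+\dfrac{q(q^{2r}-1)}{q^{n+1}-1}\Bigr)\Pi_r(n+1),&n\text{ odd},\\[10pt]
 \dfrac{q^{b+2r+1}-1}{q^{b+1}-1}
 \Bigl(1-\dfrac{(q^{b+2}+q^{b+1}-q)(q^{2r}-1)}{q^{n+2}-1}\Bigr)\Pi_r(n+2),&n\text{ even}.
 \end{cases}
\]
\end{corollary}

\begin{proof}
Let $Z_j:=\{\pm1,\pm q,\ldots,\pm q^j\}$. Its complete symmetric
polynomials of odd degree vanish, and
\[
 h_{2r}(Z_j)=\gb{j+r}{r}_{q^2}
 =\Pi_r(2j+2r)\,\frac{\prod_{l=j+1}^{j+2r}(q^{2l}-1)}{\prod_{i=1}^{2r}(q^i-1)}.
\]
In the four cases, in the order stated, $S$ equals
\[
 Z_{b-1},\qquad Z_b\setminus\{-q^b\},\qquad
 Z_{b+1}\setminus\{-1,-q\},\qquad Z_{b+1}\setminus\{-1,-q,q^{b+1}\}.
\]
Removing an element $y$ multiplies the generating function of the $h_i$
by $1-yt$. Hence $h_{2r}(S)=h_{2r}(Z_j)+\lambda h_{2r-2}(Z_j)$, where
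$\lambda$ is $0$, $0$, $q$, and $q-q^{b+1}-q^{b+2}$, respectively. Since
$h_{2r-2}(Z_j)/h_{2r}(Z_j)=(q^{2r}-1)/(q^{2j+2r}-1)$, substitution
in~\eqref{eq:Phi} gives the formulas.
\end{proof}

By~\eqref{eq:parity}, the optimum in $B_n$ and $C_n$ for even $d$ equals
the optimum in the elliptic space of rank $n-1$ for distance $d-1$. In
${}^2\!A_{2n}$, the set $S$ is obtained from
$\{(-q)^j:0\leqslant j\leqslant n-2r+1\}$ by removing $-q$, and also
$-q^3$ if $d$ is even. So $h_{2r}(S)$ is the coefficient of $t^{2r}$ in
\[
 (1+qt)(1+q^3t)^\eta\sum_{j\geqslant0}\gb{n-2r+1+j}{j}_{-q}t^j,
\]
a sum of at most three terms.

\begin{thebibliography}{99}

\bibitem{BDS18}
P.~Boyvalenkov, D.~Danev, and M.~Stoyanova,
\emph{Refinements of Levenshtein bounds in $q$-ary Hamming spaces},
Probl. Inf. Transm. \textbf{54} (2018), 329--342.

\bibitem{BCN89}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier,
\emph{Distance-Regular Graphs}, Springer, 1989.

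\bibitem{Del73}
P.~Delsarte,
\emph{An algebraic approach to the association schemes of coding theory},
Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem{Fan26}
X.~Fan,
\emph{The support-distribution conditions for MSRD codes reduce to a single inequality},
arXiv preprint, October 2026.

\bibitem{Hun77}
D.~B. Hunter,
\emph{The positive-definiteness of the complete symmetric functions of even order},
Math. Proc. Cambridge Philos. Soc. \textbf{82} (1977), 255--258.

\bibitem{IM18}
F.~Ihringer and K.~Metsch,
\emph{Large $\{0,1,\ldots,t\}$-cliques in dual polar graphs},
J. Combin. Theory Ser. A \textbf{154} (2018), 285--322.

\bibitem{KS66}
S.~Karlin and W.~J. Studden,
\emph{Tchebycheff Systems: With Applications in Analysis and Statistics},
Interscience, 1966.

\bibitem{Lev95}
V.~I. Levenshtein,
\emph{Krawtchouk polynomials and universal bounds for codes and designs in Hamming spaces},
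IEEE Trans. Inform. Theory \textbf{41} (1995), 1303--1321.

\bibitem{Lov79}
L.~Lov\'asz,
\emph{On the Shannon capacity of a graph},
IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

\bibitem{SW23}
K.-U. Schmidt and C.~Wei\ss,
\emph{Packings and Steiner systems in polar spaces},
Comb. Theory \textbf{3} (2023), no.~1.

\bibitem{SW25}
K.-U. Schmidt and C.~Wei\ss,
\emph{The linear programming optimum for packings in classical association schemes},
arXiv:2508.12806, version of March 2026.

\bibitem{Sch79}
A.~Schrijver,
\emph{A comparison of the Delsarte and Lov\'asz bounds},
IEEE Trans. Inform. Theory \textbf{25} (1979), 425--429.

\bibitem{Sta80}
D.~Stanton,
\emph{Some $q$-Krawtchouk polynomials on Chevalley groups},
Amer. J. Math. \textbf{102} (1980), 625--662.

\bibitem{Van11}
F.~Vanhove,
\emph{Incidence geometry from an algebraic graph theory point of view},
Ph.D. thesis, Ghent University, 2011.

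\end{thebibliography}

\end{document}
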